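\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The minimal spanning arborescence of $\Z^d$ with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60C05, 82B44, 90C27}

\begin{abstract}
Give the directed edges of $\Z^d$ independent, identically distributed weights, and let $A_\Lambda$ be the minimal spanning arborescence of a finite set $\Lambda$ with wired boundary. Ray and Sen \cite{RS} raised the problem of whether such arborescences have an infinite-volume limit, and proved that they do on certain trees with exponential weights. We prove that $A_\Lambda$ converges almost surely as $\Lambda\uparrow\Z^d$, for every $d\ge2$ and every weight distribution with an almost everywhere continuous density. For weights of finite mean, the same holds on every Cayley graph of a group which is not virtually cyclic. The conclusion is false on $\Z$.

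Our proof does not require the transience of any associated walk. We use linear programming duality and mass transport to show that there are at most two limit points. If there were two, then a correlation inequality for concave functions would force their energy difference to have large fluctuations, and a maximum principle rules this out.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite graph. Replace each edge by two oppositely directed edges, and give each directed edge $e$, with tail $e^-$ and head $e^+$, a weight $w_e\ge0$. An {\em arborescence on} a set $\Lambda\subseteq V$ is a set $A$ of directed edges with the following properties.
\begin{itemize}
\item Each vertex of $\Lambda$ is the tail of exactly one edge of $A$.
\item No vertex outside $\Lambda$ is the tail of an edge of $A$.
\item $A$ contains no directed cycle, including cycles of length two.
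\end{itemize}
An arborescence on $V$ is called {\em spanning}. For finite $\Lambda$, write $A_\Lambda$ for the arborescence on $\Lambda$ which minimizes $w(A)=\sum_{e\in A}w_e$. This is the {\em wired minimal spanning arborescence} of $\Lambda$: the cheapest forest in which every vertex outside $\Lambda$ is a root and all edges point towards the roots. We take the weights of the directed edges to be independent, with a common atomless law $\mu$ on $[0,\infty)$, so $A_\Lambda$ is almost surely unique.

Algorithms for computing $A_\Lambda$ were found by Chu and Liu \cite{CL}, Edmonds \cite{Ed} and Bock \cite{Bo}. The undirected version of the problem is the minimal spanning tree. There the infinite-volume limit exists on every graph, because adding roots can only remove edges from the optimal forest, and the limit can be built by invasion percolation \cite{Al,LPS}. No such monotonicity holds for arborescences. A new root may reverse a long path, the reversed edges have unrelated weights, and the optimum may then rearrange itself far from the new root.

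The study of the infinite-volume limit of $A_\Lambda$ was begun by Ray and Sen \cite{RS}. They showed that the limit exists whenever a certain self-interacting walk, which contracts the loops that it makes, is transient. They verified this for exponential weights on a class of transient trees, and left open the existence of the limit on other graphs and for other weight laws \cite[Sections 1.2 and 7]{RS}. They also showed that the law of the arborescence depends on $\mu$, unlike in the undirected case. Subsequent work has dealt with the complete graph: Bagchi and Ray \cite{BR} identified the local limit for exponential weights, and Bagchi, de la Fuente and Krishnan \cite{BFK} proved a central limit theorem for the total weight. The proofs of convergence in \cite{RS,BR} use the memoryless property of the exponential law. We know of no published proof that the limit exists on $\Z^d$, for any $d\ge2$ and any $\mu$.

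Here we solve the existence problem on $\Z^d$ in all dimensions, for a class of laws containing all the usual ones. Call $\mu$ {\em regular} if it is atomless and every open interval of positive $\mu$-measure contains a nondegenerate interval on which $\mu$ dominates a positive multiple of Lebesgue measure. Every law with an almost everywhere continuous density is regular. For a set $A$ of edges and $S\subseteq V$, write $A|_S$ for the set of edges of $A$ with tail in $S$.

\begin{thm}\label{thm:main}
Let $G=\Z^d$ with $d\ge2$, and let $\mu$ be regular. Almost surely there is a spanning arborescence $A_\infty$ with the following property: for every vertex $v$ there is a finite set $K$ such that
\[
A_\Lambda|_{\{v\}}=A_\infty|_{\{v\}}\qquad\text{for all finite }\Lambda\supseteq K.
\]
\end{thm}

\begin{thm}\label{thm:cayley}
The same conclusion holds if $G$ is a Cayley graph of a finitely generated group which is not virtually cyclic, and $\mu$ is regular with finite mean.
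\end{thm}

The limit has a variational description, and it does not depend on the choice of wired boundary conditions.

\begin{cor}\label{cor:free}
Let $G=\Z^d$ with $d\ge2$, and let $\mu$ be regular with finite mean.
\begin{itemize}
\item[(i)] If $A$ is a random spanning arborescence such that $(w,A)$ is translation-invariant in law, then $\E\,w(A|_{\{0\}})\ge\E\,w(A_\infty|_{\{0\}})$. Equality holds only if $A=A_\infty$ almost surely.
\item[(ii)] Fix vertices $r_n\in[n]^d$, and let $F_n$ be the minimum-weight arborescence on $[n]^d\setminus\{r_n\}$ using only edges within $[n]^d$. Then $|F_n\setminus A_\infty|/n^d\to0$ in probability.
\end{itemize}
\end{cor}

\noindent{\bf Remarks.}

\smallskip
\noindent$\star$ Theorem~\ref{thm:main} gives convergence along all exhaustions simultaneously, and needs no moment assumption. The limit is a translation-equivariant measurable function of the weights.

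\smallskip
\noindent$\star$ The condition $d\ge2$ is necessary. An arborescence on an interval of $\Z$ points left up to some site $k$ and right thereafter. Its weight is a constant plus $\sum_{i\le k}(w_{(i,i-1)}-w_{(i,i+1)})$. This is a symmetric random walk in $k$, so it is unbounded below in both directions. By extending the interval far enough on one side, we can make the origin point whichever way we like.

\smallskip
\noindent$\star$ We do not prove that the walk of \cite{RS} is transient. We show that the limit exists whether or not it is. We also do not treat atomless laws which are not regular, such as singular ones; see Section~\ref{sec:conc}.

\subsection{Overview of the rest of the paper}
In Section~\ref{sec:outline} we run the Chu--Liu--Edmonds--Bock algorithm on the infinite graph. This produces a nested family of finite sets, called blocks, which describes the arborescences $A_\Lambda$ for all root sets at once. Their limit points belong to a class of spanning arborescences which we call states, and the task is to show that there is only one state. A short argument does this unless the blocks exhaust the graph. That case is Proposition~\ref{prop:key}, and we deduce the main results from it.

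Section~\ref{sec:key} contains the proof of Proposition~\ref{prop:key}. We first show that there are at most two states. If there are two, we show that resampling $N$ suitably chosen weights changes their energy difference by order at least $\sqrt N$. On the other hand, the change is at most of the order of the {\em diameter} of the resampled set, and is of smaller order when that set fills a large square. This comparison of fluctuations with a deterministic bound follows the scheme of Aizenman and Wehr \cite{AW}. It works in all dimensions because the bound involves the diameter rather than the surface area.

Section~\ref{sec:conc} lists some questions which remain open.

\section{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:cayley}, modulo one proposition.}\label{sec:outline}

Call $w$ {\em generic} if no nontrivial finite integer combination of its entries vanishes; this holds almost surely. For $S\subseteq V$, let $\partial S$ be the set of edges with tail in $S$ and head outside $S$. An arborescence on $\Lambda$ contains an edge of $\partial S$ for every finite nonempty $S\subseteq\Lambda$.

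\subsection{Blocks and the dual solution}\label{sec:blocks}
The material of this subsection is the classical primal--dual theory of Edmonds \cite{Ed} and Fulkerson \cite{Fu}, arranged for use on an infinite graph. Fix generic weights $w$.

We define partitions $\cP_0,\cP_1,\ldots$ of $V$ into finite connected sets, starting from the partition $\cP_0$ into singletons.
\begin{itemize}
\item When a set $S$ first appears as a part, let
\[
y_S=\min_{e\in\partial S}\Big(w_e-\sum_{B\subsetneq S:\ e^-\in B}y_B\Big),
\]
the sum being over sets $B$ which appeared earlier. Call the minimizing edge $x_S$ the {\em exit} of $S$.
\item Draw an arrow from each $S\in\cP_k$ to the part containing $x_S^+$. Obtain $\cP_{k+1}$ by merging the parts along each directed cycle of arrows.
\end{itemize}
A {\em block} is a part of some $\cP_k$. The parts merged to form a block are its {\em children}. Any two blocks are nested or disjoint, and if $B\subsetneq S$ are blocks then $x_B$ has both ends in $S$. By induction, each $y_B$ in the display is an integer combination of weights of edges within $S$. So genericity makes $x_S$ unique, and $y_S>0$. For every edge $e$ we have
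\begin{equation}\label{eq:dual}
\sum_{S:\ e\in\partial S}y_S\le w_e,\qquad\text{with equality if $e$ is an exit.}
\end{equation}
Here and below, such sums range over blocks. If $e=x_B$, then every block in this sum is contained in $B$.

For finite $\Lambda$, put $s_\Lambda(e)=w_e-\sum_{S\subseteq\Lambda:\,e\in\partial S}y_S$. This is nonnegative, and vanishes on exits of blocks contained in $\Lambda$. For any finite set $A$ of edges,
\begin{equation}\label{eq:cost}
w(A)=\sum_{e\in A}s_\Lambda(e)+\sum_{S\subseteq\Lambda}y_S\,|A\cap\partial S|.
\end{equation}

\begin{lem}\label{lem:cycle}
If $M_1,\ldots,M_k$ are disjoint blocks with $x_{M_i}^+\in M_{i+1}$ for all $i$ modulo $k$, then their union is a block.
\end{lem}
\begin{proof}
Some $M_i$ is eventually merged, since otherwise they would all be parts of one partition and would form a cycle of arrows there. Take the first $j$ for which one of them, say $M_1$, is a part of $\cP_j$ lying on a cycle of arrows. Each $M_i$ is a union of parts of $\cP_j$. If $M_i$ is not itself a part then no arrow leaves it, so the cycle cannot enter it. Following the cycle from $M_1$, we find that it is $M_1,\ldots,M_k$.
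\end{proof}

\begin{lem}\label{lem:tree}
For a block $S$ and $r\in S$, there is exactly one set $\sT(S,r)$ of exits of blocks strictly contained in $S$ such that
\[
|\sT(S,r)\cap\partial B|=\I_{[r\notin B]}\qquad\text{for all blocks }B\subseteq S.
\]
It is an arborescence on $S\setminus\{r\}$ using only edges within $S$.
\end{lem}
\begin{proof}
For singletons take the empty set. Otherwise let $B_1,\ldots,B_m$ be the children of $S$, with $r\in B_1$. The only permitted edge of $\partial B_i$ is $x_{B_i}$, so the set must contain $x_{B_i}$ exactly when $i\ne1$. By induction, the remaining conditions hold exactly when the set is
\[
\sT(B_1,r)\cup\bigcup_{i\ne1}\big(\sT(B_i,x_{B_i}^-)\cup\{x_{B_i}\}\big).
\]
Since the children form a cycle of arrows, this set contains a path from every vertex of $S$ to $r$.
\end{proof}

For $f\in\partial S$, write $\sT[S,f]=\sT(S,f^-)\cup\{f\}$. This is an arborescence on $S$ which leaves each block $B\subseteq S$ exactly once. By \eqref{eq:cost} with $\Lambda=S$,
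\begin{equation}\label{eq:best}
w(A)\ge w(\sT[S,f])\qquad\text{for every arborescence $A$ on $S$ containing $f$.}
\end{equation}

A finite set $\Lambda$ is partitioned by the maximal blocks $M$ contained in it, and
\begin{equation}\label{eq:formula}
A_\Lambda=\bigcup_M\sT[M,x_M].
\end{equation}
Indeed, a cycle in the union would contradict maximality, by Lemma~\ref{lem:cycle}. So the union is an arborescence on $\Lambda$. By \eqref{eq:cost} its weight is $\sum_{S\subseteq\Lambda}y_S$, and no arborescence on $\Lambda$ weighs less.

\subsection{States}
A {\em state} of $w$ is a set $A$ of exits such that $|A\cap\partial S|=1$ for every block $S$. Limits of edge sets are always taken edge by edge.

\begin{lem}\label{lem:states}
Let $w$ be generic.
\begin{itemize}
\item[(i)] If $\Lambda_n$ are finite sets and each vertex lies in all but finitely many of them, then every subsequential limit of $A_{\Lambda_n}$ is a state.
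\item[(ii)] If $A$ is a state, $S$ is a block and $A\cap\partial S=\{f\}$, then $A|_S=\sT[S,f]$.
\item[(iii)] Every state is a spanning arborescence.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:formula}. For (ii), the edges of $A|_S\setminus\{f\}$ are exits with both ends in $S$, so they are exits of blocks strictly contained in $S$. Now apply the uniqueness in Lemma~\ref{lem:tree} with $r=f^-$.

For (iii), singletons are blocks, so we need only exclude a directed cycle $C\subseteq A$. Let $M_1,\ldots,M_k$ be the maximal blocks among those whose exits lie on $C$. They are disjoint and cover the vertices of $C$, and $A$ leaves $M_i$ only by $x_{M_i}$. Listed in their order along $C$, they satisfy the hypothesis of Lemma~\ref{lem:cycle}. Their union is then a block which $A$ does not leave, a contradiction.
\end{proof}

The set of states is nonempty and compact. It is defined by countably many conditions, each Borel in $w$ and involving finitely many edges of $A$. Hence the number of states is measurable, and when it is finite the states can be listed measurably.

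Let $\cR$ be the event that every finite set of vertices is contained in a block. The next proposition disposes of its complement. The last step of the proof is the threshold argument from the isolation lemma \cite{MVV}.

\begin{prop}\label{prop:easy}
For any $G$ and any atomless $\mu$, almost surely on $\cR^c$ there is only one state.
\end{prop}
\begin{proof}
Fix a vertex $u$. On $\cR^c$, the union of the blocks containing $u$ is not $V$, so some edge leaves it. That edge lies in $\partial S$ for all but finitely many blocks $S\ni u$. By \eqref{eq:dual}, $\sum_{S\ni u}y_S<\infty$, and so
\[
\eps_\Lambda:=\sum_{S\ni u,\ S\not\subseteq\Lambda}y_S\longrightarrow0\qquad\text{as }\Lambda\uparrow V.
\]
We claim that for every state $A$ and finite $\Lambda\ni u$, some arborescence $A'$ on $\Lambda$ has the same edge out of $u$ as $A$ and satisfies $w(A')\le w(A_\Lambda)+\eps_\Lambda$.

Let $W$ be the union of all blocks which do not contain $u$ and are not contained in $\Lambda$. Then $W\supseteq V\setminus\Lambda$. A maximal block $M$ of $\Lambda$ which meets $W$ is strictly contained in one of these blocks, so $M\subseteq W$ and $x_M^+\in W$. Thus no edge of $A_\Lambda$ leaves $W$.

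Follow the path of $A$ from $u$ until it first enters $W$. Let $M_0,\ldots,M_k$ be the maximal blocks of $\Lambda$ which it visits before then, and let $f_i$ be the edge of $A$ in $\partial M_i$. Form $A'$ from \eqref{eq:formula} by replacing each $\sT[M_i,x_{M_i}]$ with $\sT[M_i,f_i]=A|_{M_i}$. In $A'$, paths starting in $W$ follow $A_\Lambda$, and paths starting in some $M_i$ reach $W$. All other paths follow $A_\Lambda$ until they reach one of these sets. So $A'$ is an arborescence on $\Lambda$. By \eqref{eq:cost}, and since each $f_i$ is an exit,
\[
w(A')-w(A_\Lambda)=\sum_is_\Lambda(f_i)=\sum_i\ \sum_{S\not\subseteq\Lambda:\ f_i\in\partial S}y_S .
\]
Each block $S$ in the last sum contains $f_i^-\notin W$, so it contains $u$. It occurs only once, since $|A\cap\partial S|=1$. This proves the claim.

Now fix an edge $e$ with tail $u$. Let $T^0_\Lambda$ and $T^1_\Lambda+w_e$ be the least weights of arborescences on $\Lambda$ which respectively omit and contain $e$. Then $\tau_\Lambda=T^0_\Lambda-T^1_\Lambda\in[-\infty,\infty]$ does not depend on $w_e$. If one state contains $e$ and another does not, the claim gives $|w_e-\tau_\Lambda|\le\eps_\Lambda$. Hence $w_e=\limsup_n\tau_{\Lambda_n}$ along any fixed exhaustion. Since $\mu$ is atomless, this has probability zero. A union bound over $e$ completes the proof.
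\end{proof}

\subsection{The key input and the proofs of the main results}

\begin{prop}\label{prop:key}
Let $G$ and $\mu$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:cayley}. If $\p(\cR)=1$, then almost surely there is only one state.
\end{prop}

From now on $G$ is a Cayley graph of an infinite group $\Gamma$ with identity $o$. The group acts freely on the directed edges by left multiplication, so its action on the weights is mixing. We will also use the mass transport principle \cite[Section 8.1]{LP}: if $m(u,v)\ge0$ and $\E\,m(gu,gv)=\E\,m(u,v)$ for all $g\in\Gamma$, then $\E\sum_vm(o,v)=\E\sum_vm(v,o)$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cayley}]
The event $\cR$ is invariant, so has probability $0$ or $1$. By Propositions~\ref{prop:easy} and~\ref{prop:key}, there is almost surely a unique state $A_\infty$, and it is a spanning arborescence. Suppose the conclusion failed at a vertex $v$. Then for each $n$ there would be a finite set $\Lambda_n$, containing the ball of radius $n$, such that $A_{\Lambda_n}$ and $A_\infty$ differ at $v$. By Lemma~\ref{lem:states}(i), a subsequential limit of $A_{\Lambda_n}$ would be a second state.
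\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
(i) Let $s(e)=w_e-\sum_{S:\,e\in\partial S}y_S\ge0$. If $e$ is not an exit, then increasing $w_e$ changes no block and no $y_S$. So, given the other weights, at most one value of $w_e$ makes $e$ a non-exit with $s(e)=0$. Thus almost surely $s$ vanishes exactly on the exits.

Let $e$ be the edge of $A$ out of $0$. For each edge $f\in A$ and each block $S$ with $f\in\partial S$, let $f^-$ spread mass $y_S$ uniformly over $S$. Mass transport gives
\[
\E\,w_e=\E\,s(e)+\E\sum_{S\ni0}\frac{y_S}{|S|}\,|A\cap\partial S|.
\]
Both sides are finite and $|A\cap\partial S|\ge1$. So the right side is smallest exactly when $A$ is almost surely a state.

(ii) Let $Q_n$ consist of the inner boundary of $[n]^d$ and a straight segment joining it to $r_n$. This is a connected set of $O(n^{d-1})$ vertices. Direct a fixed spanning tree of $Q_n$ towards $r_n$, and use $A_\infty$ on the rest of the box. This competitor shows that
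\[
\E\,w(F_n)\le n^d\,\E\,w(A_\infty|_{\{0\}})+O(n^{d-1}).
\]
Recentre $(w,F_n,A_\infty)$ at a uniformly random vertex of the box. Any subsequential limit in law $(w,A,A_\infty)$ is translation-invariant, and $A$ is a spanning arborescence. By Fatou's lemma and (i), $A=A_\infty$ almost surely. Hence $\E|F_n\setminus A_\infty|=o(n^d)$.
\end{proof}

\section{\bf Proof of Proposition~\ref{prop:key}.}\label{sec:key}

Assume throughout this section that $\p(\cR)=1$. The proof has five steps. In the first we show that there are at most two states, and we then suppose that there are exactly two. In the second we show that the two states can be followed through a change of finitely many weights, and define the resulting change in the energy of each. The third and fourth steps bound the difference between these two changes from below and from above. In the fifth we choose the resampled weights so that the bounds conflict.

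\subsection{Step 1: there are at most two states.}
The following argument is in the spirit of the count of trifurcations by Burton and Keane \cite{BK}.

\begin{lem}\label{lem:two}
Almost surely there are at most two states.
\end{lem}
\begin{proof}
For a block $S$, let $N(S)$ be the number of edges of $\partial S$ which belong to some state. If $S$ has children $B_1,\ldots,B_m$, we claim that
\begin{equation}\label{eq:super}
\sum_i(N(B_i)-2)_+\le(N(S)-2)_+ .
\end{equation}
Let $n_i$ be the number of edges counted by $N(S)$ with tail in $B_i$. An exit in $\partial B_i$ either equals $x_{B_i}$ or lies in $\partial S$, so $N(B_i)\le n_i+1$. If at least two of the $n_i$ are positive, the left side of \eqref{eq:super} is at most $\sum_i(n_i-1)_+\le N(S)-2$. If only $n_1$ is positive, then every state leaves $B_1$ by an edge of $\partial S$. So $N(B_1)=N(S)$, and the other terms vanish. This proves the claim.

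Write $P_k(v)$ for the part of $\cP_k$ containing $v$. For $k\le\ell$, put
\[
a_k(v)=\frac{(N(P_k(v))-2)_+}{|P_k(v)|},\qquad b_\ell(v)=|\{e\in\partial P_\ell(v):e^-=v\}|.
\]
Iterating \eqref{eq:super} gives $\sum_{v\in S}a_k(v)\le|\partial S|=\sum_{v\in S}b_\ell(v)$ for each $S\in\cP_\ell$. By mass transport, averaging over $P_\ell(o)$ does not change the expectation of $a_k$ or of $b_\ell$. Therefore $\E\,a_k(o)\le\E\,b_\ell(o)$, and the right side tends to zero as $\ell\to\infty$ since $\p(\cR)=1$. So almost surely $N(S)\le2$ for every block $S$.

On $\cR$, three distinct states would have distinct restrictions to some block $S$. By Lemma~\ref{lem:states}(ii), this would give $N(S)\ge3$.
\end{proof}

By ergodicity the number of states is almost surely constant. {\em For the rest of the section we suppose that it is two}, and seek a contradiction. Call $w$ {\em good} if it is generic, lies in $\cR$, and has exactly two states. We denote these by $A^1$ and $A^2$, in any measurable order.

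\subsection{Step 2: following the states through a change of weights.}
The notions in this step are modelled on the excitations and critical values used for spin glass ground states \cite{NS,AD}.

For spanning arborescences $A$ and $A'$, write $A'\sim A$ if they differ in finitely many edges. Call $A$ {\em locally optimal} if $w(A'\setminus A)\ge w(A\setminus A')$ for all $A'\sim A$. Say that $A$ is {\em tight at} a block $S$ if $A|_S=\sT[S,f]$ for some $f\in\partial S$.

\begin{lem}\label{lem:ground}
Let $w\in\cR$ be generic.
\begin{itemize}
\item[(i)] For each block $S$ there is $\gamma_S>0$ such that, if a spanning arborescence $A$ is not tight at $S$, then some $A'\sim A$ has $w(A'\setminus A)\le w(A\setminus A')-\gamma_S$.
\item[(ii)] For a spanning arborescence, the properties of being a state, being locally optimal, and being tight at every block are equivalent.
\end{itemize}
\end{lem}
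\begin{proof}
(i) Follow the path of $A$ from a vertex of $S$, and let $f$ be the edge by which it leaves $S$ for the last time. Replacing $A|_S$ by $\sT[S,f]$ creates no cycle. By \eqref{eq:best} and genericity, it strictly lowers the weight. There are only finitely many possibilities for $A|_S$ and $f$, so the gain is bounded below.

(ii) By (i), a locally optimal arborescence is tight at every block. Suppose $A$ is tight at every block. Then it leaves each block once. Each of its edges has both ends in some block, and so is an exit. Thus $A$ is a state. Finally, suppose $A$ is a state and $A'\sim A$. Choose a block $S$ containing both ends of every edge in which they differ. The edge $f$ of $A$ in $\partial S$ also belongs to $A'$, so $w(A'|_S)\ge w(\sT[S,f])=w(A|_S)$ by \eqref{eq:best}.
\end{proof}

Call an edge $e$ {\em contested} in $w$ if $w$ is good and exactly one of its states contains $e$. Write $w^{e\to t}$ for $w$ with the weight of $e$ replaced by $t$.

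\begin{lem}\label{lem:interval}
For fixed $w$ and $e$, the pair of states of $w^{e\to t}$ is the same for all $t$ at which $e$ is contested. Moreover, there are an edge $e_o$ with tail $o$ and a nondegenerate compact interval $I$, on which $\mu$ dominates a positive multiple of Lebesgue measure, such that $\p(\cU_{e_o})>0$, where
\[
\cU_e=\{e\text{ is contested in }w^{e\to t}\text{ for $\mu$-almost every }t\in I\}.
\]
\end{lem}
\begin{proof}
Suppose $e$ is contested at $t_1<t_2$. Let $A$ be the state containing $e$ at $t_2$, and let $B$ be the state omitting $e$ at $t_1$. Lowering the weight of $e$ keeps $A$ locally optimal, and raising it keeps $B$ locally optimal. By Lemma~\ref{lem:ground}, the states of $w^{e\to t}$ are $A$ and $B$ whenever $t\in[t_1,t_2]$ and $w^{e\to t}$ is good. This proves the first assertion.

Some edge $e_o$ with tail $o$ is contested with positive probability. Condition on all other weights. Almost surely, $w^{e_o\to t}$ is good for $\mu$-almost every $t$. With positive probability, the set of $t$ at which $e_o$ is contested has positive $\mu$-measure. In that case the interior of its convex hull has positive $\mu$-measure, and by the first paragraph $e_o$ is contested at $\mu$-almost every point of it. By regularity this open interval contains a suitable $I$, which we may take to have rational endpoints. There are countably many choices of $I$, so one of them works with positive probability.
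\end{proof}

Fix $e_o$ and $I$, and write $e_v=ve_o$ for the translate of $e_o$ with tail $v$. The event $\cU_e$ does not depend on $w_e$. By Fubini's theorem, $e$ is almost surely contested on $\cU_e\cap\{w_e\in I\}$.

Suppose that $A$ is a state of a good configuration $w$, and that $w'$ differs from $w$ on finitely many edges. The change in the energy of $A$ is
\begin{equation}\label{eq:Phi}
\Phi_A(w,w')=\inf_{A'\sim A}\ \sum_e\big(w'_e\I_{[e\in A']}-w_e\I_{[e\in A]}\big).
\end{equation}
The sum has finitely many nonzero terms, and $|\Phi_A|\le\sum_e|w_e-w'_e|$ by local optimality. A {\em successor} of $A$ is a limit of a minimizing sequence in \eqref{eq:Phi}. Successors exist by compactness.

If $w'$ is good, then every successor is a state of $w'$. Indeed, by Lemma~\ref{lem:ground}(i) for $w'$, a minimizing sequence is eventually tight at any given block of $w'$. The next lemma says that the two states do not collapse into one.

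\begin{lem}\label{lem:successors}
Let $J$ be a fixed finite set of edges, and obtain $w'$ from $w$ by resampling the weights in $J$ independently from $\mu$. Almost surely, $A^1$ and $A^2$ each have a unique successor, and these are the two states of $w'$.
\end{lem}
\begin{proof}
Since $w'$ is almost surely good, it is enough to show that the event $\cE$ that $A^1$ and $A^2$ have a common successor is null. We show that on $\cE$ the random variable $\Psi=\Phi_{A^1}+\Phi_{A^2}$ would be sensitive to arbitrarily distant weights.

Let $f=e_v\notin J$. Write $\Psi_f(t)$ for the value of $\Psi$ when the weight of $f$ is set to $t$ in both $w$ and $w'$. Let $I'$ be the middle third of $I$, and work on the event $\cE_f=\cE\cap\cU_f\cap\{w_f\in I'\}$. Almost surely $f$ is then contested in $w$, and by Lemma~\ref{lem:interval} the states of $w^{f\to t}$ are $A^1$ and $A^2$ for $\mu$-almost every $t\in I$.

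Let $\hat A$ be a common successor. Using minimizing sequences converging to $\hat A$ as competitors in \eqref{eq:Phi}, we obtain for such $t$ that
\[
\Psi_f(t)\le\Psi+(t-w_f)\sum_{i=1}^2\big(\I_{[f\in\hat A]}-\I_{[f\in A^i]}\big)=\Psi+(t-w_f)\big(2\cdot\I_{[f\in\hat A]}-1\big).
\]
The last factor is $\pm1$. Thus $\Psi_f(t)\le\Psi-|I|/6$ for $\mu$-almost every $t$ in one of the two outer sixths of $I$. If $\xi$ is an independent sample from $\mu$, it follows that
\[
\p\big(|\Psi_f(\xi)-\Psi|\ge|I|/6\big)\ge c\,\p(\cE_f),
\]
where $c>0$ does not depend on $f$.

Now let $v\to\infty$. The left side tends to zero, because $\Psi$ is a limit in probability of functions of finitely many independent coordinates. By mixing, $\p(\cE_f)\to\p(\cE)\,\p(\cU_{e_o})\,\mu(I')$. Hence $\p(\cE)=0$.
\end{proof}

The quantity which we estimate from both sides is
\[
\Delta=\Phi_{A^1}(w,w')-\Phi_{A^2}(w,w').
\]

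\subsection{Step 3: the lower bound.}
Each contested weight enters $\Delta$ with slope $\pm1$. This does not by itself force large fluctuations, since the signs might change chaotically as the other weights vary. We rule this out using the concavity of $\Phi_{A^1}$ and $\Phi_{A^2}$. The next lemma is a variant of Hu's correlation inequality for convex functions \cite{Hu}.

\begin{lem}\label{lem:hu}
If $g_1,g_2:\R^n\to\R$ are concave and Lipschitz and $Z$ is a standard Gaussian vector, then
\[
\mathbf{Var}\big(g_1(Z)-g_2(Z)\big)\ge-4\,\E\langle\nabla g_1(Z),\nabla g_2(Z)\rangle .
\]
\end{lem}
\begin{proof}
By mollifying, we may assume that $g_1$ and $g_2$ are smooth with bounded Hessians. Let $m_i=\E\nabla g_i(Z)$, and let $Z_t=tZ+\sqrt{1-t^2}\,\tilde Z$ with $\tilde Z$ an independent copy of $Z$. The Gaussian covariance identity, applied to each pair $\partial_jg_1,\partial_jg_2$, gives
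\[
\E\langle\nabla g_1(Z),\nabla g_2(Z)\rangle-\langle m_1,m_2\rangle=\int_0^1\E\operatorname{tr}\big(\nabla^2g_1(Z)\,\nabla^2g_2(Z_t)\big)\,dt .
\]
This is nonnegative, as both Hessians are negative semidefinite. With $h=g_1-g_2$, Bessel's inequality and Gaussian integration by parts give
\[
\mathbf{Var}\,h(Z)\ge\big|\E[h(Z)Z]\big|^2=|m_1-m_2|^2\ge-4\langle m_1,m_2\rangle.\qedhere
\]
\end{proof}

To use the lemma we must find Gaussian variables inside the weights. Let $\chi$ be the odd function with $\chi'(z)=\min(1,e^{2-z^2/2})$. Then $|\chi|<3$, and $\chi(Z)$ has a bounded density when $Z$ is a standard Gaussian variable. Put $\psi=t_0+b\chi$, where $t_0$ is the midpoint of $I$ and $b=|I|/6$. The law $\nu$ of $\psi(Z)$ is supported in $I$ and has a bounded density, so $q\nu\le\mu$ for all small $q>0$.

For such $q$, we may sample $w$ as follows.
\begin{itemize}
\item Declare each edge $e_v$, $v\in V$, to be {\em active} independently with probability $q$.
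\item Give each active edge $e$ the weight $\psi(Z_e)$, where the $Z_e$ are independent standard Gaussians.
\item Give the remaining edges $e_v$ independent weights with law $(\mu-q\nu)/(1-q)$, and all other edges independent weights with law $\mu$.
\end{itemize}
Let $\cF$ be the $\sigma$-algebra generated by the set of active edges and the weights of all other edges. Call $e$ {\em free} if it is active and $\p(\cU_e\mid\cF)\ge0.9$.

If $\mathcal C$ is an event depending on $k$ weights, then
\[
\E\big|\p(\cU_{e_o}\mid\cF)-\I_{\cU_{e_o}}\big|\le2\,\p(\cU_{e_o}\triangle\,\mathcal C)+kq .
\]
So the left side tends to zero as $q\to0$. Also, $\p(\cU_{e_o}\mid\cF)$ is independent of whether $e_o$ is active. We may therefore fix $q$ so that
\[
\rho:=\p(e_o\text{ is free})>0 .
\]

Given a finite $\cF$-measurable set $J$ of free edges, we now let $w'$ be obtained from $w$ by replacing $(Z_e,e\in J)$ with independent standard Gaussians $Z'=(Z'_e,e\in J)$. Given $\cF$, the configurations $w$ and $w'$ have the same law. In particular, both are almost surely good.

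\begin{lem}\label{lem:lower}
For any such $J$, we have $\E\,\Delta^2\ge\frac12b^2\,\E|J|$.
\end{lem}
\begin{proof}
For each finite $J_0$, the law of $(w,w')$ restricted to $\{J=J_0\}$ is absolutely continuous with respect to the law in Lemma~\ref{lem:successors}. So the conclusion of that lemma holds here too.

Condition on $\cF$ and $w$. Grouping the competitors in \eqref{eq:Phi} by their intersection with $J$, we may write
\[
\Phi_{A^i}(w,w')=\min_{a\in\{0,1\}^J}\Big(c_{i,a}+b\sum_{e\in J}a_e\,\chi(Z'_e)\Big),
\]
where $c_{i,a}\in(-\infty,\infty]$ does not depend on $Z'$. The minimum is attained when $a$ is the indicator of the successor of $A^i$.

These functions are not concave in $Z'$, but a common correction makes both of them so. Let $\theta(z)=|z|-|\chi(z)|$. For $\sigma=\pm1$, the function $\sigma\chi-\theta$ has a continuous, nonincreasing derivative which takes values in $[-1,1]$ and equals $\sigma$ on $[-2,2]$. (For $\sigma=1$ the derivative is $1$ on $(-\infty,0]$ and $2\chi'-1$ on $[0,\infty)$. The case $\sigma=-1$ follows by reflection.) Hence the functions
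\[
g_i(z)=\min_{a\in\{0,1\}^J}\Big(\frac{2c_{i,a}}b+\sum_{e\in J}\big[(2a_e-1)\chi(z_e)-\theta(z_e)\big]\Big)
\]
are concave and Lipschitz, and $g_1(Z')-g_2(Z')=2\Delta/b$.

Almost surely $g_i$ is differentiable at $Z'$, and its gradient there is that of any minimizing term. The two successors are the two states of $w'$. Therefore $\partial_eg_1(Z')\,\partial_eg_2(Z')=-1$ whenever $e$ is contested in $w'$ and $|Z'_e|\le2$. In all cases this product is at most $1$.

Given $\cF$, each $e\in J$ is contested in $w'$ with probability at least $0.9$, and $\p(|Z'_e|>2)<0.05$. It follows that
\[
\E\big[\langle\nabla g_1(Z'),\nabla g_2(Z')\rangle\mid\cF\big]\le(-0.85+0.15)|J|\le-\tfrac12|J| .
\]
Apply Lemma~\ref{lem:hu} conditionally on $\cF$ and $w$, and take expectations. This gives $4\,\E\,\Delta^2/b^2\ge2\,\E|J|$.
\end{proof}

\subsection{Step 4: the upper bound.}
This step is deterministic. For generic $w\in\cR$ and vertices $u,v$, define
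\[
H_w(u,v)=\sum_Sy_S\big(\I_{[v\in S]}-\I_{[u\in S]}\big).
\]
Only finitely many terms are nonzero. We have $H_w(u,v)+H_w(v,z)=H_w(u,z)$, and by \eqref{eq:dual},
\begin{equation}\label{eq:lip}
|H_w(u,v)|\le w_{(u,v)}+w_{(v,u)}\qquad\text{for adjacent }u,v.
\end{equation}

\begin{lem}\label{lem:upper}
Let $w$ and $w'$ be good and agree outside a finite nonempty set $J$ of edges. Let $X$ be the set of tails of edges in $J$, and let $\eta=\max_e|w_e-w'_e|$. Then
\[
|\Delta|\le2\eta+\max_{u,v\in X}\big|H_{w'}(u,v)-H_w(u,v)\big| .
\]
\end{lem}
\begin{proof}
For a finite connected set $K$ and $r\in K$, let $R_w(K,r)$ be the least weight of an arborescence on $K\setminus\{r\}$ using only edges within $K$. We need three facts about this quantity.

First, suppose that $K$ contains a block $S$ and that $u\in S$. Then
\begin{equation}\label{eq:split}
R_w(K,u)=C+\sum_{B\subseteq S:\ u\notin B}y_B=C+w(\sT(S,u)),
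\end{equation}
where $C$ is the least weight of an arborescence on $K\setminus S$ within $K$. For the lower bound, split the edges according to whether their tails lie in $S$, and apply \eqref{eq:cost} to those which do. For the upper bound, combine $\sT(S,u)$ with a minimizer for $C$. In particular,
\begin{equation}\label{eq:potential}
R_w(K,u)-R_w(K,v)=H_w(u,v)\qquad\text{for }u,v\in S.
\end{equation}

Second, for every nonempty proper subset $Y$ of $K$,
\begin{equation}\label{eq:balance}
\min_{e:\ Y\to K\setminus Y}\big(R_w(K,e^-)+w_e\big)=\min_{f:\ K\setminus Y\to Y}\big(R_w(K,f^-)+w_f\big).
\end{equation}
To see this, add an edge $e$ crossing the cut to an optimal arborescence rooted at $e^-$. This creates one cycle, which crosses the cut in the opposite direction along some edge $f$. Deleting $f$ leaves an arborescence rooted at $f^-$. So $R_w(K,f^-)+w_f\le R_w(K,e^-)+w_e$, and \eqref{eq:balance} follows by symmetry. (This is the zero-temperature form of the balance of stationary flux across a cut for a Markov chain; compare \cite[Chapter 6]{FW}.)

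Third, suppose $K\supseteq X$, and let $\phi_K(r)=R_{w'}(K,r)-R_w(K,r)$. We have the maximum principle
\begin{equation}\label{eq:max}
\min_X\phi_K-\eta\le\phi_K(r)\le\max_X\phi_K+\eta\qquad\text{for all }r\in K.
\end{equation}
Suppose instead that $M=\max_K\phi_K$ exceeds $\max_X\phi_K+\eta$. The set $Y$ on which $\phi_K=M$ is then disjoint from $X$. When $w$ is replaced by $w'$, every term on the left of \eqref{eq:balance} changes by exactly $M$, while every term on the right changes by strictly less than $M$. So \eqref{eq:balance} cannot hold for both $w$ and $w'$. This proves the upper bound, and exchanging $w$ and $w'$ gives the lower bound.

Now let $S_n\uparrow V$ be blocks of $w$, each containing both ends of every edge of $J$. Let $A$ be a state of $w$, let $f_n$ be its edge in $\partial S_n$, and put $r_n=f_n^-$. The path of $A$ from $f_n^+$ never returns to $S_n$, since otherwise it would form a cycle. So the spanning arborescences which differ from $A$ only on edges within $S_n$ are obtained by replacing $\sT(S_n,r_n)$ with an arbitrary arborescence on $S_n\setminus\{r_n\}$ within $S_n$. Every $A'\sim A$ is of this form for all large $n$. By \eqref{eq:split} with $K=S=S_n$, we conclude that
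\[
\Phi_A(w,w')=\lim_{n\to\infty}\phi_{S_n}(r_n).
\]
Applying this to both states and using \eqref{eq:max}, we get
\[
|\Delta|\le2\eta+\limsup_{n\to\infty}\max_{u,v\in X}\big(\phi_{S_n}(u)-\phi_{S_n}(v)\big).
\]
For large $n$, the set $S_n$ also contains a block of $w'$ which contains $X$. The lemma now follows from \eqref{eq:potential} for $w$ and for $w'$.
\end{proof}

\subsection{Step 5: comparing the bounds.}
Let $\bar w_e=\max I$ if $e$ is active, and $\bar w_e=w_e$ otherwise. Let $D$ be the first-passage metric on $G$ in which the undirected edge $\{u,v\}$ has length $\bar w_{(u,v)}+\bar w_{(v,u)}$. Then $D$ is $\cF$-measurable. By \eqref{eq:lip}, for any resampling as in Step 3,
\begin{equation}\label{eq:HD}
|H_w(u,v)|\le D(u,v)\quad\text{and}\quad|H_{w'}(u,v)|\le D(u,v)\qquad\text{for all }u,v.
\end{equation}
Write $\dist$ for graph distance in $G$.

\begin{lem}\label{lem:fpp}
There is $\lambda<\infty$ such that $\p(D(u,v)>\lambda\dist(u,v))\le\rho/4$ for all $u,v$. Moreover, for each $g\in\Gamma$ of infinite order, $H_w(o,g^m)/m$ converges in probability to a constant as $m\to\infty$.
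\end{lem}
\begin{proof}
Suppose first that $\mu$ has finite mean. The first assertion is then Markov's inequality. The second is the ergodic theorem, since $H_w(o,g^m)=\sum_{j<m}H_w(g^j,g^{j+1})$.

Now let $G=\Z^d$, with no moment assumption. We have $D\le D^*$, where $D^*$ is the first-passage metric for the i.i.d.\ lengths $w_{(u,v)}+w_{(v,u)}+2\max I$. Choose $M$ so that the edges of length at most $M$ form a supercritical percolation. Let $\tilde v$ be the point of its infinite cluster nearest to $v$, with ties broken in a translation-invariant way. Cerf and Th\'eret \cite{CT} show, in proving their Theorem 1, that $\E\,D^*(\tilde u,\tilde v)<\infty$ for all $u,v$.

The previous paragraph therefore applies to $D^*(\tilde u,\tilde v)$ and $H_w(\tilde u,\tilde v)$. These differ from $D^*(u,v)$ and $H_w(u,v)$ by at most $D^*(u,\tilde u)+D^*(v,\tilde v)$. Each of these two terms is almost surely finite, with a law not depending on the vertex. Both assertions follow.
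\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have supposed that there are almost surely two states. In both cases below, the resampled weights stay in $I$, so Lemma~\ref{lem:upper} applies with $\eta\le|I|$. If $J$ is empty then $\Delta=0$.

\smallskip
\noindent{\em Case 1: $\Gamma$ has a subgroup isomorphic to $\Z^2$.} This covers Theorem~\ref{thm:main}. Write the subgroup additively, and choose $\kappa$ so that $\lambda\dist(u,v)\le\kappa\|u-v\|_\infty$ for $u,v\in\Z^2$. Fix an integer $k\ge1$. For $m\ge1$ and $v\in\{0,\ldots,km-1\}^2$, let $\pi(v)=m\lfloor v/m\rfloor$, rounding each coordinate down. Define
\[
J=\big\{e_v:\ v\in\{0,\ldots,km-1\}^2,\ e_v\text{ is free},\ D(v,\pi(v))\le\kappa m,\ D(o,v)\le\kappa km\big\}.
\]
This set is $\cF$-measurable, and $\E|J|\ge\rho k^2m^2/2$ by Lemma~\ref{lem:fpp}. So Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:final}
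\E\,\Delta^2\ge\tfrac14b^2\rho\,k^2m^2 .
\end{equation}

For the upper bound, let
\[
Y_m=\max_{g\in\{0,\ldots,k-1\}^2}\big|H_{w'}(o,mg)-H_w(o,mg)\big| .
\]
For each $m$, the configuration $w'$ has the same law as $w$. By Lemma~\ref{lem:fpp}, the two terms divided by $m$ converge in probability to the same constant. So $Y_m/m\to0$ in probability.

We apply Lemma~\ref{lem:upper} and \eqref{eq:HD} twice: once comparing each $v\in X$ with $\pi(v)$, and once comparing it with $o$. This gives
\[
|\Delta|\le2|I|+\min\big(4\kappa m+2Y_m,\ 4\kappa km\big).
\]
By bounded convergence, $\limsup_{m\to\infty}\E\,\Delta^2/m^2\le16\kappa^2$. Since $\kappa$ does not depend on $k$, this contradicts \eqref{eq:final} when $k$ is large.

\smallskip
\noindent{\em Case 2: $\Gamma$ has no such subgroup.} Let $B_L$ be the ball of radius $L$ about $o$, and take
\[
J=\{e_v:\ v\in B_L,\ e_v\text{ is free},\ D(o,v)\le\lambda L\}.
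\]
Then $\E|J|\ge\rho|B_L|/2$. Lemmas~\ref{lem:lower} and~\ref{lem:upper}, together with \eqref{eq:HD}, give
\[
\tfrac14b^2\rho\,|B_L|\le\E\,\Delta^2\le(2|I|+4\lambda L)^2 .
\]
Thus $|B_L|=O(L^2)$. By Gromov's theorem \cite{Gr} and the formula for the growth of nilpotent groups \cite{Ba}, a group of at most quadratic growth is virtually cyclic or has a subgroup of finite index isomorphic to $\Z^2$. Both possibilities have been excluded.

\smallskip
So there cannot be two states, and by Lemma~\ref{lem:two} there is almost surely only one.
\end{proof}

\section{\bf Conclusion}\label{sec:conc}

Several questions about the limit remain open.

First, we expect Theorems~\ref{thm:main} and~\ref{thm:cayley} to hold for every atomless law. Proposition~\ref{prop:easy} and Lemma~\ref{lem:two} do not use regularity. They show that on any infinite Cayley graph and for any atomless law, the arborescences $A_\Lambda$ have at most two limit points. Our way of excluding the second relies on Lemma~\ref{lem:hu}, and we do not know a substitute for it when the weights are singular.

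Second, we have not shown that each vertex lies in only finitely many blocks, which corresponds to transience of the walk studied in \cite{RS}. Indeed, our argument does not decide whether $\cR$ occurs on $\Z^d$ for uniform weights. It also says nothing about the number of trees of $A_\infty$, or about whether they are one-ended. For uniform weights, one may ask whether $A_\infty$ is connected exactly when $d\le4$, as the uniform spanning forest is.

Finally, the proof gives no rate of convergence. It would be interesting to bound the probability that the edge out of the origin in $A_{[-n,n]^d}$ differs from its limit, and to extend Theorem~\ref{thm:cayley} to transitive graphs on which the mass transport principle fails.

\end{document}
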